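\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\usepackage[margin=1.4in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbf Z}
\newcommand{\R}{\mathbf R}
\newcommand{\C}{\mathbf C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cG}{\mathcal G}
\newcommand{\Bt}{\widetilde B}
\DeclareMathOperator{\Sep}{Sep}
\DeclareMathOperator{\GL}{GL}

\title[Euclidean Artin groups of type $\Bt_n$]{Biautomaticity and linearity of the Euclidean Artin groups of type $\Bt_n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the Artin group of Euclidean type $\Bt_n$ is biautomatic and linear for every $n\geq 3$.
More precisely, its product with $\Z$ embeds in the spherical Artin group of type $D_{n+2}$, through a functor of Deligne groupoids that preserves normal forms.
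This answers the biautomaticity and linearity questions for one infinite family of Euclidean Artin groups.
It falls short of the general Euclidean case, since we do not treat type $\widetilde D_n$ or the exceptional types.
\end{abstract}

\maketitle

\section{Introduction}

Artin groups of spherical type are biautomatic, by work of Charney~\cite{Ch}.
They are also linear, by work of Cohen--Wales~\cite{CW} and Digne~\cite{Di} extending the theorem of Bigelow and Krammer for braid groups.
It is a long-standing problem to decide whether other Artin groups share these properties.
The recent solutions of the $K(\pi,1)$ problem and the word problem for all Artin groups~\cite{O1,O2} do not answer either question.

The Euclidean types are the natural first test.
In type $\widetilde A_n$, both properties follow from the relationship with the annular braid group (see Charney--Peifer~\cite{CP}).
The groups of type $\widetilde C_n$ are likewise subgroups of ordinary braid groups~\cite{Al}.
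In type $\Bt_n$, the corresponding description involves braids on an orbifold with a cone point~\cite{Al}, and these arguments no longer apply directly.
McCammond and Sulway~\cite{MS} embed every irreducible Euclidean Artin group in a Garside group.
Their Garside structures have infinitely many atoms, however, so the resulting normal forms are not words in a finite alphabet.

In this paper, we answer both questions in type $\Bt_n$.

\subsection{The construction}
Write $A(\Gamma)$ for the Artin group of type $\Gamma$.
In their proof of the $K(\pi,1)$ conjecture in type $\Bt_n$, Callegaro, Moroni, and Salvetti~\cite{CMS} relate the orbit space of this type to a finite simplicial arrangement.
This geometric idea is theirs, and we recall it with proof in Proposition~\ref{prop:model}.
It identifies $A(\Bt_n)\times\Z$ with the fundamental group of a free finite quotient of the complement of the arrangement.

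We use this identification in two ways.
First, Deligne's theory of simplicial arrangements~\cite{De} gives a biautomatic structure on $A(\Bt_n)\times\Z$, and a theorem of Mosher~\cite{Mo} removes the factor $\Z$.
Second, the arrangement is the restriction of the Coxeter arrangement of type $D_{n+2}$ to a mirror.
Pushing chambers off this mirror embeds one Deligne groupoid in the other.

\subsection{The results}

\begin{theorem}\label{thm:main}
Let $n\geq 3$.
\begin{enumerate}
\item The group $A(\Bt_n)$ is biautomatic.
\item The group $A(\Bt_n)\times\Z$ embeds in $A(D_{n+2})$.
\item The group $A(\Bt_n)$ embeds in $\GL_{(n+1)(n+2)}(\R)$.
\end{enumerate}
\end{theorem}

All three statements concern the whole Artin group.
This matters for (1), because biautomaticity of a subgroup of finite index would not by itself suffice.

We do not know of an earlier statement of Theorem~\ref{thm:main}.
Its proof is short, and combines established techniques.
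The argument of Section~\ref{sec:normal} is the usual Garside argument of Thurston and Charney~\cite{ECH,Ch}, carried out equivariantly.
The functor of Section~\ref{sec:restriction} is a geometric form of the ribbons studied by Paris~\cite{Pa} and Godelle~\cite{Go}.

\subsection{What remains open}
We do not settle either question for Euclidean Artin groups in general.
The method uses a normal reflection subgroup of the affine Weyl group of type $\Bt_n$ that is a product of infinite dihedral groups.
After dividing by this subgroup, all mirrors become affine hyperplanes.
In types $\widetilde D_n$ and $\widetilde E_n$, all reflections are conjugate, so there is no such subgroup.
We make no claim about these types, or about $\widetilde F_4$ and $\widetilde G_2$.

\subsection{Organisation}
Section~\ref{sec:background} states the results that we quote.
Section~\ref{sec:normal} constructs normal forms and proves biautomaticity for free finite quotients of complements of simplicial arrangements.
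Section~\ref{sec:restriction} proves the embedding theorem for restrictions.
Section~\ref{sec:B} applies both to type $\Bt_n$.

\section{Background}\label{sec:background}

\subsection{Simplicial arrangements}
Let $\cH$ be a finite set of linear hyperplanes in a real vector space $V$, with intersection zero.
Its \emph{chambers} are the components of the complement of their union.
A \emph{wall} of a chamber is a hyperplane spanned by one of its facets.
The arrangement is \emph{simplicial} if every chamber is an open simplicial cone.
Let $M(\cH)\subset V\otimes\C$ be the complement of the complexified hyperplanes.
For chambers $C$ and $E$, let $\Sep(C,E)\subset\cH$ be the set of hyperplanes that separate them.

The \emph{Deligne groupoid} $\cG(\cH)$ has the chambers as its objects.
It is generated by morphisms $[C,E]\colon C\to E$, called \emph{simple}, subject to the relations
\begin{equation}\label{eq:relations}
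[C,E][E,F]=[C,F]\quad\text{whenever}\quad \Sep(C,E)\cap\Sep(E,F)=\emptyset.
\end{equation}
We compose morphisms from left to right.
A morphism is \emph{positive} if it is a product of simple morphisms.
For morphisms $f,g$ with the same source, write $f\leq g$ if $f^{-1}g$ is positive.
We denote each of the morphisms $[C,-C]$ by $\Delta$.

\begin{theorem}[Deligne~\cite{De}]\label{thm:deligne}
Suppose that $\cH$ is simplicial.
\begin{enumerate}
\item The groupoid $\cG(\cH)$ is the fundamental groupoid of $M(\cH)$ based at the chambers.
This identification is compatible with linear symmetries of $\cH$.
\item The morphisms with a fixed source form a lattice under $\leq$.
The map $f\mapsto f\Delta$ is an automorphism of this lattice.
For any $f,g$ in it, we have $g\leq f\Delta^k$ for large $k$.
\item The positive morphisms $f\leq[C,F]$ are exactly the morphisms $[C,E]$ with $\Sep(C,E)\subset\Sep(C,F)$.
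\end{enumerate}
\end{theorem}

Let $D$ be a finite group of linear symmetries of a simplicial arrangement $\cH$, acting freely on $M(\cH)$.
It also acts freely on the chambers: an element that preserves a chamber fixes a point in it, by averaging.
Fix a chamber $C_0$.
Covering space theory gives
\begin{equation}\label{eq:pairs}
\pi_1(M(\cH)/D)=\{(f,a)\mid a\in D,\ f\colon C_0\to aC_0\text{ in }\cG(\cH)\},
\end{equation}
with product $(f,a)(g,b)=(f\cdot a(g),ab)$.

\subsection{Artin groups}
We use the following description, due to Brieskorn~\cite{Br} in the finite case and to Nguyen Viet Dung~\cite{Ng} in the affine case.

\begin{theorem}\label{thm:orbit}
Let $W$ be a finite reflection group or an irreducible affine Weyl group of type $\Gamma$, acting on $\R^m$.
Let $X\subset\C^m$ be the complement of its complexified mirrors.
Then $W$ acts freely on $X$, and $\pi_1(X/W)\cong A(\Gamma)$.
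\end{theorem}

\begin{theorem}[Cohen--Wales~\cite{CW}, Digne~\cite{Di}]\label{thm:linear}
Let $\Gamma$ be of type $A$, $D$, or $E$, with $N$ positive roots.
Then $A(\Gamma)$ has a faithful real representation of dimension $N$.
\end{theorem}

\subsection{Biautomatic groups}
We refer to~\cite{ECH} for the definition, and use the following standard criterion (see~\cite{Sw} and~\cite[Chapter 11]{ECH}).

\begin{theorem}\label{thm:criterion}
Let a group $G$ act on a connected locally finite graph, freely and with finitely many orbits on the vertices.
Suppose that we are given, equivariantly, an edge path $\gamma_{x,y}$ from $x$ to $y$ for each ordered pair of vertices.
Extend each path by a constant after it ends.
Assume the following.
\begin{enumerate}
\item The sequences of $G$-orbits of directed edges read along these paths form a regular language.
\item There is a constant $K$ with this property: if $x,x'$ are at distance at most $1$, and so are $y,y'$, then $\gamma_{x,y}(t)$ and $\gamma_{x',y'}(t)$ are at distance at most $K$ for all $t$.
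\end{enumerate}
Then $G$ is biautomatic.
\end{theorem}

\begin{theorem}[Mosher~\cite{Mo}]\label{thm:mosher}
The quotient of a biautomatic group by a subgroup of its centre is biautomatic.
\end{theorem}

\section{Normal forms and biautomaticity}\label{sec:normal}

Fix a simplicial arrangement $\cH$.
Let $P$ be the set of lifts of chambers to the universal cover of $M(\cH)$.
An ordered pair $(x,y)$ of elements of $P$ determines a morphism of $\cG(\cH)$, and we write $x\leq y$ if this morphism is positive.
Let $\phi x$ be the element reached from $x$ by following $\Delta$.

By Theorem~\ref{thm:deligne}, the poset $P$ is a lattice and $\phi$ is an automorphism of it.
We have $x\leq\phi x$ for all $x$, and $y\leq\phi^kx$ for large $k$.
The morphism from $x$ to $y$ is simple if and only if $x\leq y\leq\phi x$.

\subsection{Normal sequences}

\begin{definition}
A sequence $z_0<z_1<\dots<z_r$ in $P$ is \emph{normal} if $z_{i+1}\leq\phi z_i$ for $0\leq i<r$, and
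\[z_{i+1}\wedge\phi z_{i-1}=z_i\qquad\text{for }0<i<r.\]
\end{definition}

\begin{lemma}\label{lem:unique}
Let $x\leq y$.
There is a unique normal sequence from $x$ to $y$.
It is the sequence $y\wedge\phi^t x$, for $t=0,1,\dots$, stopped when it first reaches $y$.
\end{lemma}

\begin{proof}
Set $c_t=y\wedge\phi^tx$.
Since $y\leq\phi y$, we have
\begin{equation}\label{eq:recursion}
c_{t+1}=y\wedge\phi y\wedge\phi^{t+1}x=y\wedge\phi c_t.
\end{equation}
The sequence is non-decreasing and eventually equals $y$.
By~\eqref{eq:recursion}, it is constant from its first repetition onwards, so it increases strictly until it reaches $y$.
Furthermore, $c_{t+1}\leq\phi c_t$ and
\[c_{t+1}\wedge\phi c_{t-1}=y\wedge\phi c_t\wedge\phi c_{t-1}=y\wedge\phi c_{t-1}=c_t.\]
Thus the sequence is normal.

Conversely, let $x=z_0<\dots<z_r=y$ be normal.
We claim that $y\wedge\phi z_i=z_{i+1}$ for all $i<r$.
This is clear for $i=r-1$.
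If it holds for some $i>0$, then
\[y\wedge\phi z_{i-1}=y\wedge\phi z_i\wedge\phi z_{i-1}=z_{i+1}\wedge\phi z_{i-1}=z_i.\]
The claim follows by descending induction.
Hence $(z_t)$ satisfies the recursion~\eqref{eq:recursion}, and $z_t=c_t$.
\end{proof}

Normality can be read from the underlying chambers.

\begin{lemma}\label{lem:walls}
Let $z_0,z_1,z_2\in P$ be joined successively by the simple morphisms $[C_0,C_1]$ and $[C_1,C_2]$.
Then $z_2\wedge\phi z_0=z_1$ if and only if
\begin{equation}\label{eq:walls}
\text{every wall of $C_1$ in $\Sep(C_1,C_2)$ also lies in $\Sep(C_0,C_1)$.}
\end{equation}
\end{lemma}

\begin{proof}
The sets $\Sep(C_0,C_1)$ and $\Sep(C_1,-C_0)$ are complementary in $\cH$.
Therefore the morphism from $z_1$ to $\phi z_0$ is $[C_1,-C_0]$.
By Theorem~\ref{thm:deligne}(3), the elements between $z_1$ and $z_2\wedge\phi z_0$ correspond to the chambers $E$ with
\[\Sep(C_1,E)\subset\Sep(C_1,C_2)\setminus\Sep(C_0,C_1).\]
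If $E\neq C_1$, then $\Sep(C_1,E)$ contains a wall of $C_1$.
Conversely, each wall of $C_1$ is the only element of $\Sep(C_1,E)$ for some adjacent chamber $E$.
So $C_1$ is the only such chamber precisely when~\eqref{eq:walls} holds.
\end{proof}

It follows that every positive morphism has a unique expression
\[[C_0,C_1][C_1,C_2]\cdots[C_{r-1},C_r]\]
in which consecutive chambers are distinct and consecutive triples satisfy~\eqref{eq:walls}.
We call this expression its \emph{normal form}.

\subsection{The biautomatic structure}

\begin{proposition}\label{prop:biautomatic}
Let $D$ be a finite group of linear symmetries of a simplicial arrangement $\cH$, acting freely on $M(\cH)$.
Then $G=\pi_1(M(\cH)/D)$ is biautomatic.
\end{proposition}

\begin{proof}
The group $G$ acts on $P$ freely and with finitely many orbits.
It preserves the order and commutes with $\phi$.
Define a $G$-invariant metric on $P$ by
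\[d(x,y)=\min\{k\geq0\mid\phi^{-k}x\leq y\leq\phi^kx\}.\]
Since $\phi$ is a lattice automorphism, it is an isometry, and
\begin{equation}\label{eq:meet}
d(x\wedge y,x'\wedge y')\leq\max\{d(x,x'),d(y,y')\}.
\end{equation}
Make $P$ into a graph by joining elements at distance $1$.
By Lemma~\ref{lem:unique}, each neighbour of $x$ is reached from $\phi^{-1}x$ by at most two simple morphisms.
Hence the graph is locally finite.

Given $x,y\in P$, let $p$ be the largest integer with $\phi^px\leq y$, and let $\epsilon$ be its sign.
Set
\[
\gamma_{x,y}(t)=
\begin{cases}
\phi^{\epsilon t}x&\text{if }0\leq t\leq|p|,\\
y\wedge\phi^{p+t-|p|}x&\text{if }t\geq|p|.
\end{cases}
\]
These are edge paths from $x$ to $y$, and they depend equivariantly on their endpoints.
Since $|p|\leq d(x,y)$, the path $\gamma_{x,y}$ has length at most $3d(x,y)$.
In particular, the graph is connected, and its path metric lies between $d$ and $3d$.
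We now check the two conditions of Theorem~\ref{thm:criterion}.

\emph{Regularity.}
The first step of the normal sequence from $z$ to $y\geq z$ is $\Delta$ if and only if $\phi z\leq y$.
Our paths are therefore exactly those consisting of a power of $\Delta$ or of $\Delta^{-1}$, followed by a normal form that does not begin with $\Delta$.
Either part may be empty.
There are finitely many orbits of directed edges.
Since the action is free, the orbit of a path of length two is determined by the orbits of its two edges.
By Lemma~\ref{lem:walls}, a finite automaton recognises our paths by remembering the last edge orbit that it has read.

\emph{Fellow travelling.}
Suppose that $d(x,x')\leq1$ and $d(y,y')\leq1$.
Let $p'$ be the integer associated to $(x',y')$.
We have
\[\phi^{p-2}x'\leq\phi^{p-1}x\leq\phi^{-1}y\leq y'.\]
By symmetry, $|p-p'|\leq2$.
Set $\delta(t)=d(\gamma_{x,y}(t),\gamma_{x',y'}(t))$, and consider three ranges of $t$.

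First, let $t\leq\min\{|p|,|p'|\}$.
If $pp'\geq0$, then $\delta(t)\leq1$.
Otherwise $|p|=|p'|=1$, and $\delta(t)\leq3$.

Next, let $t\geq\max\{|p|,|p'|\}$.
The exponents $p+t-|p|$ and $p'+t-|p'|$ differ by at most $4$.
Hence $\delta(t)\leq5$ by~\eqref{eq:meet}.

Finally, every remaining $t$ is within $2$ of $\min\{|p|,|p'|\}$.
Each path moves a distance of at most $1$ per step, so $\delta(t)\leq7$.

Thus condition (2) holds with $K=21$, and $G$ is biautomatic.
\end{proof}

\section{Restriction to a hyperplane}\label{sec:restriction}

Let $\cH'$ be a simplicial arrangement in a space of dimension at least $2$, and let $H\in\cH'$.
The \emph{restriction} of $\cH'$ to $H$ is the arrangement
\[\cH=\{K\cap H\mid K\in\cH',\ K\neq H\}\]
in the vector space $H$.
Its chambers are the open facets in $H$ of the chambers of $\cH'$.
In particular, $\cH$ is simplicial.

Choose one side of $H$.
For each chamber $C$ of $\cH$, let $C^+$ be the unique chamber of $\cH'$ on that side having $C$ as a facet.
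The map $C\mapsto C^+$ is injective.
Since $C$ and $C^+$ lie on the same side of every $K\in\cH'\setminus\{H\}$, we have
\begin{equation}\label{eq:sep}
\Sep(C^+,E^+)=\{K\in\cH'\setminus\{H\}\mid K\cap H\in\Sep(C,E)\}.
\end{equation}

\begin{proposition}\label{prop:faithful}
The assignment $[C,E]\mapsto[C^+,E^+]$ defines a faithful functor
\[\Phi\colon\cG(\cH)\to\cG(\cH'),\]
which takes normal forms to normal forms.
\end{proposition}

\begin{proof}
By~\eqref{eq:sep}, disjoint separating sets give disjoint separating sets.
So the assignment respects the relations~\eqref{eq:relations}, and defines a functor.

Suppose that $(C_0,C_1,C_2)$ satisfies~\eqref{eq:walls}.
Let $K$ be a wall of $C_1^+$ that lies in $\Sep(C_1^+,C_2^+)$.
By~\eqref{eq:sep}, we have $K\neq H$ and $K\cap H\in\Sep(C_1,C_2)$.
Any two facets of a simplicial cone meet in a face of codimension two, so $K\cap H$ is a wall of $C_1$.
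Hence $K\cap H\in\Sep(C_0,C_1)$.
Applying~\eqref{eq:sep} again gives $K\in\Sep(C_0^+,C_1^+)$.
Thus $(C_0^+,C_1^+,C_2^+)$ satisfies~\eqref{eq:walls}, and $\Phi$ preserves normal forms.

Normal forms are unique and $C\mapsto C^+$ is injective, so $\Phi$ is injective on positive morphisms.
Now let $f$ and $g$ be arbitrary morphisms with the same source and target, and suppose that $\Phi(f)=\Phi(g)$.
For large $k$, both $f\Delta^k$ and $g\Delta^k$ are positive.
They have the same image under $\Phi$, so they are equal.
Hence $f=g$.
\end{proof}

\section{The \texorpdfstring{$\Bt_n$}{affine B} case}\label{sec:B}

\subsection{The orbit space}
Fix $n\geq3$.
The affine Weyl group $W$ of type $\Bt_n$ is generated by the reflections of $\R^n$ in the hyperplanes
\[x_i=k,\qquad x_i-x_j=k,\qquad x_i+x_j=k\qquad(k\in\Z,\ i\neq j).\]
Let $X\subset\C^n$ be the complement of their complexifications.

Let $\cH$ be the arrangement in $\R^{n+1}$, with coordinates $z_0,\dots,z_n$, consisting of the hyperplanes
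\begin{equation}\label{eq:arrangement}
z_0=0,\qquad z_i=\pm z_j\quad(0\leq i<j\leq n).
\end{equation}
Let $D$ be the Weyl group of type $D_n$.
It acts on $z_1,\dots,z_n$ by permutations and even sign changes, and it fixes $z_0$.
It preserves $\cH$.
Since its mirrors belong to $\cH$, it acts freely on $M(\cH)$.

\begin{proposition}[after Callegaro--Moroni--Salvetti~\cite{CMS}]\label{prop:model}
There is a homeomorphism $M(\cH)/D\cong\C^\times\times(X/W)$.
Consequently,
\[\pi_1(M(\cH)/D)\cong A(\Bt_n)\times\Z.\]
\end{proposition}

\begin{proof}
Set
\[Y=\{u\in\C^n\mid u_i\neq\pm1\text{ for all }i,\text{ and }u_i\neq\pm u_j\text{ for }i\neq j\}.\]
The map $x\mapsto\cos\pi x$ is a regular covering $\C\setminus\Z\to\C\setminus\{\pm1\}$.
Its deck group is generated by the reflections in the integers.
Moreover, $\cos\pi x=\pm\cos\pi y$ holds for some choice of sign if and only if $x-y$ or $x+y$ is an integer.
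Therefore
\[X\to Y,\qquad x\mapsto(\cos\pi x_1,\dots,\cos\pi x_n)\]
is a regular covering.
Its deck group is the normal subgroup $N\subset W$ generated by the reflections in the hyperplanes $x_i=k$.

The reflections in $x_i-x_j=k$ and in $x_i+x_j=k$ send $(x_i,x_j)$ to $(x_j+k,x_i-k)$ and to $(k-x_j,k-x_i)$, respectively.
Both induce on $Y$ the map
\[(u_i,u_j)\mapsto\bigl((-1)^ku_j,(-1)^ku_i\bigr),\]
with the other coordinates fixed.
These maps are exactly the reflections of $D$.
Hence $W/N$ acts on $Y=X/N$ as $D$, and $X/W\cong Y/D$.

Finally, the map
\[z\mapsto(z_0;\,z_1/z_0,\dots,z_n/z_0)\]
is a $D$-equivariant homeomorphism $M(\cH)\to\C^\times\times Y$, where $D$ acts trivially on $\C^\times$.
This proves the first assertion.
The second follows from Theorem~\ref{thm:orbit}.
\end{proof}

\subsection{The ambient arrangement}
Consider $\R^{n+2}$ with coordinates $z_0',z_0,z_1,\dots,z_n$.
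Let $\cH'$ be the Coxeter arrangement of type $D_{n+2}$ in these coordinates, and let $W'$ be its Weyl group.
Let $H\in\cH'$ be the mirror $z_0'=z_0$, which we identify with $\R^{n+1}$ by forgetting $z_0'$.

\begin{lemma}\label{lem:restriction}
The restriction of $\cH'$ to $H$ is $\cH$.
In particular, $\cH$ is simplicial.
\end{lemma}

\begin{proof}
The mirror $z_0'=-z_0$ restricts to $z_0=0$.
For $i\geq1$, the mirrors $z_0'=\pm z_i$ restrict to $z_0=\pm z_i$.
The mirrors that do not involve $z_0'$ keep their equations.
This gives the list~\eqref{eq:arrangement}.
Coxeter arrangements are simplicial, and hence so is the restriction $\cH$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
By Lemma~\ref{lem:restriction} and Proposition~\ref{prop:biautomatic}, the group $\pi_1(M(\cH)/D)$ is biautomatic.
By Proposition~\ref{prop:model}, this group is $A(\Bt_n)\times\Z$.
The factor $\Z$ is central, so Theorem~\ref{thm:mosher} gives (1).

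For (2), regard $D$ as the subgroup of $W'$ that fixes the coordinates $z_0$ and $z_0'$.
It preserves $H$ and each of its sides.
Hence the functor $\Phi$ of Proposition~\ref{prop:faithful} is $D$-equivariant.
Choose a chamber $C_0$ of $\cH$, and use $C_0^+$ as the base chamber of $\cH'$.
In the description~\eqref{eq:pairs}, the rule
\[(f,a)\mapsto(\Phi(f),a)\]
then defines a homomorphism
\[\pi_1(M(\cH)/D)\to\pi_1(M(\cH')/W').\]
It is injective because $\Phi$ is faithful.
Its source is $A(\Bt_n)\times\Z$ by Proposition~\ref{prop:model}, and its target is $A(D_{n+2})$ by Theorem~\ref{thm:orbit}.

The root system $D_{n+2}$ has $(n+1)(n+2)$ positive roots.
So (3) follows from (2) and Theorem~\ref{thm:linear}.
\qed

\end{document}
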